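\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cP}{\mathcal{P}}

\title{Perfectly Sampling Colorings with One Update Rule for $k>5\Delta/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jain, Sah, and Sawhney [STOC 2021] that an exactly uniform proper $k$-coloring of an $n$-vertex graph of maximum degree $\Delta$ can be generated in expected time $\tilde O(n\Delta^2\log k)$ when $k\ge(8/3+o(1))\Delta$. The proof needs no lower-order term, and gives this running time for $k\ge(5/2+\delta)\Delta$ with any fixed $\delta>0$.

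Like theirs, our sampler uses Coupling from the Past [Propp\&Wilson, Random Struct.\ Algorithms, 1996] with a bounding chain. In place of three update rules, four phases, and the Lov\'asz Local Lemma, it sweeps through the vertices with a single rule, which resamples a vertex together with its unvisited neighbors. This rule is slow to apply to a coloring but fast to apply to the bounding chain, and a coloring is almost never needed.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $G$ be a graph with $n$ vertices and maximum degree $\Delta\ge1$. A \emph{(proper) $k$-coloring} of $G$ gives each vertex a color from $[k]=\{1,\dots,k\}$ so that adjacent vertices get different colors. The task considered here is to generate an \emph{exactly} uniform $k$-coloring in time nearly linear in $n$.

\subsection{Earlier work on sampling \texorpdfstring{$k$}{k}-colorings}
Approximately uniform colorings can be sampled in polynomial time for $k>2\Delta$ by a theorem of Jerrum \cite{Jer95}, and for $k>11\Delta/6$ by a theorem of Vigoda \cite{Vig00}. G\"obel, Liu, Manurangsi, and Pappik \cite{GLMP24} showed how to make such samplers exact, with a running time that is quadratic in $n$.

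Exact sampling in nearly linear time goes back to Huber \cite{Hub98}, who combined coupling from the past (CFTP) \cite{PW96} with bounding chains \cite{Hub98,HN99} and needed about $\Delta^2$ colors. Bhandari and Chakraborty \cite{BC20} lowered this to $k>3\Delta$. Jain, Sah, and Sawhney \cite[Theorem~1.1]{JSS21} then reached $k\ge8\Delta/3+C\sqrt{\Delta\log\Delta}$, for an absolute constant $C$, in expected time
\begin{equation}\label{eq:jss}
O\bigl(n(\log n)^2\Delta^2(\log\Delta)(\log k)\bigr).
\end{equation}
Ding, Liu, Yin, and Zhou \cite{DLYZ26} kept two of the three update rules of \cite{JSS21} and optimized the third by a linear program. They obtained expected time $\tilde O(n\Delta^2)$ for $k>5\Delta/2+2\sqrt{(\log\Delta+1)\Delta}$.

\subsection{Our result}
We charge $O(\log n)$ for handling a vertex and $O(\log k)$ for handling a color, as in \cite{BC20,JSS21}. Arithmetic is charged at its bit cost, and all randomness comes from fair bits. Logarithms inside $O(\cdot)$ are taken to be at least $1$.

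\begin{theorem}\label{thm:main}
Given $G$ and an integer $k>5\Delta/2$, the CFTP algorithm \textsc{PerfectSampler} (Algorithm~\ref{alg:cftp}) outputs an exactly uniform $k$-coloring of $G$ in expected time
\[
O\bigl(\kappa\, n\Delta^2(\log n)(\log\Delta\log k+\log n)\bigr),\qquad\text{where }\kappa=\frac{k-\Delta}{k-5\Delta/2}.
\]
In particular, if $k\ge8\Delta/3$, then $\kappa\le10$ and the expected time is bounded by \eqref{eq:jss}.
\end{theorem}

\begin{remark}
The last sentence is the theorem of \cite{JSS21} with $C=0$. The proof below is self-contained and treats all $\Delta$ at once.
\end{remark}

\subsection{Organization}
Section~\ref{sec:cftp} reduces the theorem to the construction of a procedure \textsc{SamplerUnit}. Section~\ref{sec:overview} describes this procedure and compares it with that of \cite{JSS21}. Section~\ref{sec:update} gives its one update rule, and Section~\ref{sec:analysis} finishes the proof. Section~\ref{sec:conclusion} contains two questions.

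\section{Coupling from the past and bounding chains}\label{sec:cftp}
\subsection{Coupling from the past}
Let $\Omega$ be the set of $k$-colorings of $G$ and $\mu$ the uniform distribution on $\Omega$. The procedure \textsc{SamplerUnit} will output a random \emph{record} $\rho$. A record specifies a map $\Psi_\rho:\Omega\to\Omega$, whose evaluation may use further independent random bits. Certain records are marked \emph{coalescent} and come with a coloring $\chi_\rho$. We use the method of Propp and Wilson \cite{PW96} in its familiar recursive form.

\begin{algo}[\textsc{PerfectSampler}]\label{alg:cftp}
Draw $\rho$ using \textsc{SamplerUnit}. If $\rho$ is coalescent, return $\chi_\rho$. Otherwise, obtain $\chi$ from an independent recursive call and return $\Psi_\rho(\chi)$.
\end{algo}

\begin{lemma}\label{lem:cftp}
Suppose that the following hold.
\begin{enumerate}[(P1)]
\item If $\chi$ has law $\mu$ and is independent of $\rho$, then $\Psi_\rho(\chi)$ has law $\mu$.
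\item If $\rho$ is coalescent, then $\Psi_\rho(\chi)=\chi_\rho$ for every $\chi\in\Omega$.
\item The probability $\varepsilon$ that $\rho$ is not coalescent is at most $1/2$.
\item \textsc{SamplerUnit} takes expected time at most $T_1$. For every $\rho$ and $\chi$, evaluating $\Psi_\rho(\chi)$ takes expected time at most $T_2$.
\end{enumerate}
Then \textsc{PerfectSampler} takes expected time $O(T_1+\varepsilon T_2)$ and its output has law $\mu$.
\end{lemma}
\begin{proof}
The call at depth $i\ge0$ is made with probability $\varepsilon^i$. If made, it does expected work $O(T_1+\varepsilon T_2)$ apart from its own recursive call. Summing over $i$ gives the time bound.

Let $\nu$ be the law of the output. Let $\alpha$ be the law of $\chi_\rho$ given that $\rho$ is coalescent, and let $K$ be the transition matrix of $\chi\mapsto\Psi_\rho(\chi)$ given that it is not (arbitrary if $\varepsilon=0$). The recursion gives $\nu=(1-\varepsilon)\alpha+\varepsilon\nu K$, while (P1) and (P2) give $\mu=(1-\varepsilon)\alpha+\varepsilon\mu K$. Hence $\|\nu-\mu\|_1\le\varepsilon\|\nu-\mu\|_1$, so $\nu=\mu$.
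\end{proof}

\subsection{Bounding chains}
To certify (P2) we use a bounding chain \cite{Hub98,HN99}. Each vertex $v$ carries a \emph{list} $L(v)\subseteq[k]$, and we write $\chi\sim L$ if $\chi(v)\in L(v)$ for every $v$. All lists start as $[k]$. They evolve without reference to any coloring, and each step of $\Psi_\rho$ preserves the relation $\chi\sim L$. So if all the final lists are singletons, they spell out the only possible value of $\Psi_\rho$.

\section{Overview of \texorpdfstring{\textsc{SamplerUnit}}{SamplerUnit}}\label{sec:overview}
\subsection{Notation}\label{sub:notation}
Put $b=k-\Delta$. Since $k>5\Delta/2$, we have $b>3\Delta/2$ and $k<2b$. Fix an order of the vertices. A \emph{sweep} updates every vertex once, in this order. A vertex is \emph{unvisited} until its first update, and \emph{visited} afterwards. Unvisited vertices will have list $[k]$, and visited vertices will have lists of size $1$ or $2$.

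Consider an update at $v$. Let $U$ and $W$ be its sets of unvisited and visited neighbors, and put
\[
u=|U|,\qquad \theta=\frac{\Delta}{\Delta+u},\qquad d=|\{w\in W:|L(w)|=2\}|\le\Delta-u.
\]
After the first sweep, $u=0$ and $\theta=1$. A list $L(w)$ with $w\in W$ is a \emph{private pair} if it has size $2$ and is disjoint from $L(w')$ for every other $w'\in W$. Let $\cP$ be the set of private pairs. We partition $[k]$ into four sets:
\begin{itemize}[nosep]
\item $F$, the \emph{free} colors, which lie in no list $L(w)$ with $w\in W$;
\item $Q$, the colors $c$ such that $L(w)=\{c\}$ for some $w\in W$;
\item $D$, the union of the private pairs;
\item $E$, the remaining colors.
\end{itemize}
Note that $|F|\ge k-2\Delta>k/5$.

\subsection{Outline of the Jain--Sah--Sawhney construction}
The sampler of \cite{JSS21} first shrinks all lists to size at most $2$, and then lets them drift to size $1$. Most of the work goes into the first task, because an unvisited neighbor may hold any color. A set of vertices containing about a third of each large neighborhood is found by the algorithmic Local Lemma \cite{MT10}. The lists on this set are reduced to size $3$ and then to size $2$, after which the other lists are reduced. These phases use three rules, \textsc{compress}, \textsc{seeding}, and \textsc{disjoint}, whose preconditions are verified by a case analysis and a constrained optimization.

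\subsection{Our construction of \texorpdfstring{\textsc{SamplerUnit}}{SamplerUnit}}
Our rule has two halves, defined in Section~\ref{sec:update}: \textsc{generate} acts on the lists, and \textsc{decode} acts on a coloring. Set
\begin{equation}\label{eq:R}
\ell=1+\lceil\kappa\rceil\lceil\log_2(3n)\rceil,\qquad R=1+(\Delta+3)\ell=O(\kappa\Delta\log n).
\end{equation}

\begin{algo}[\textsc{SamplerUnit}]
Start with every list equal to $[k]$ and perform $R$ sweeps of \textsc{generate}. The record $\rho$ is the sequence of choices made. It is coalescent if all the final lists are singletons, and $\chi_\rho$ is then read from these lists.
\end{algo}

To evaluate $\Psi_\rho(\chi)$, start from $\chi$ and replay the record, applying \textsc{decode} at each step.

\subsection{Key ideas}
\subsubsection{Averaging over the unvisited neighbors}
We resample the whole block $\{v\}\cup U$ at once. The old colors on $U$ then play no role, and the vertices of $U$ merely reweight each color at $v$ by a factor between $\theta$ and $1$. This perturbation is small enough that $v$ gets a list of size at most $2$ at its very first update.

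\subsubsection{Decoding by exhaustive search}
The block is itself a coloring instance, and we resample it by enumeration, at a cost of about $k^{\Delta+1}$. However, \textsc{generate} never resamples the block, and Lemma~\ref{lem:cftp} multiplies the cost of \textsc{decode} by $\varepsilon$. Our choice of $R$ makes $\varepsilon\le k^{-\Delta-2}$. Paying for an exhaustive search with a small probability is the idea of \cite{GLMP24}, where the search is over the whole graph. Confining it to one neighborhood keeps the time nearly linear in $n$.

\subsubsection{Ingredients from earlier work}
The split into generating and decoding, the predetermined first pass, and two-element lists with a free color as fallback come from \cite{BC20}. Private pairs and the counting inequality \eqref{eq:count} come from \cite{JSS21}, where they serve to imitate Jerrum's coupling \cite{Jer95}. When $u=0$, our rule is a version of their \textsc{disjoint} with simpler probabilities. Estimating the marginal at $v$ by deleting $v$ is standard in work on correlation decay; see, e.g., \cite{GK12}.

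\section{The update rule}\label{sec:update}
Throughout this section we fix one update, with the notation of Section~\ref{sub:notation}.

\subsection{Block resampling}
\emph{Block resampling} replaces $\chi\in\Omega$ by a uniformly random coloring that agrees with $\chi$ outside $\{v\}\cup U$. This operation preserves $\mu$. Let $p(c)$ be the probability that it gives $v$ the color $c$, and call $c$ \emph{open} if $c\notin\chi(W)$. Both notions depend on $\chi$, and $p(c)=0$ unless $c$ is open.

\begin{lemma}\label{lem:marginal}
Every open color $c$ satisfies
\[
\frac{\theta}{k}\le\theta\max_{c'}p(c')\le p(c)\le\frac1b.
\]
\end{lemma}
\begin{proof}
The first inequality is trivial. The last holds because, given the colors of all other vertices, $v$ has at least $b$ equally likely colors.

For the middle one, let $Y$ be a uniformly random coloring of $G-v$ that agrees with $\chi$ outside $U$, and put $a(c)=\mathbb P[c\notin Y(U)]\le1$. On the open colors, $p$ is proportional to $a$, so it suffices to show that $a(c)\ge\theta$. Each $w\in U$ has at most $\Delta-1$ neighbors in $G-v$. Thus, given the colors of all other vertices, $Y(w)\ne c$ with probability at least $b/(b+1)$. Applying this to the vertices of $U$ in turn gives
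\[
\frac1{a(c)}\le\Bigl(1+\frac1b\Bigr)^u\le e^{2u/(3\Delta)}\le2^{u/\Delta}\le1+\frac u\Delta=\frac1\theta.
\]
Here we used $b>3\Delta/2$, then $e^{2/3}<2$, and then $2^x\le1+x$ for $x\in[0,1]$.
\end{proof}

\subsection{\texorpdfstring{\textsc{generate}}{GENERATE}}
Define
\[
t=\frac{\theta}{2b},\qquad
m(c)=\begin{cases}
1/b & \text{if }c\in E,\\
1/b-t & \text{if }c\in D,\\
1/b-2t=(1-\theta)/b & \text{if }c\in F\cup Q,
\end{cases}
\qquad M=t|\cP|+\sum_{c\in[k]}m(c).
\]

\begin{algo}[\textsc{generate}]
Draw a uniformly random free color $f\in F$. Independently, draw one \emph{ticket}, and update $L(v)$ as follows.
\begin{itemize}[nosep]
\item Each private pair is the ticket with probability $t$. In this case $L(v)$ becomes that pair.
\item Each color $c$ is the ticket with probability $m(c)$. In this case $L(v)$ becomes $\{c,f\}$.
\item With the remaining probability $1-M$, the ticket is blank and $L(v)$ becomes $\{f\}$.
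\end{itemize}
\end{algo}

The new list always has size $1$ or $2$. The next lemma shows that the rule is well defined.

\begin{lemma}\label{lem:generate}
We have $M\le1$. If $u=0$, then $M\le 3d/(2b)$.
\end{lemma}
\begin{proof}
Let each color in $E$ divide two units equally among the $w\in W$ whose lists contain it. Only the $d-|\cP|$ vertices with non-private lists of size $2$ receive anything. Each of them receives at most $2+1$ units, since one of its colors also lies in the list of another vertex of $W$. Hence
\begin{equation}\label{eq:count}
2|E|+3|\cP|\le3d.
\end{equation}
As $|D|=2|\cP|$, it follows that
\[
M=\frac{(1-\theta)k}{b}+t\bigl(2|E|+3|\cP|\bigr)\le\frac{k-\theta(k-3d/2)}{b}.
\]
If $u=0$, the right side is $3d/(2b)$. In general, $k-3d/2\ge5\Delta/2-3(\Delta-u)/2\ge\Delta+u=\Delta/\theta$, so the right side is at most $(k-\Delta)/b=1$.
\end{proof}

\subsection{\texorpdfstring{\textsc{decode}}{DECODE}}
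Now let $\chi\sim L$, where $L$ denotes the lists before the update. Then every free color is open, no color of $Q$ is open, and each private pair contains exactly one open color. Put $\lambda=\min_{c\in F}p(c)$ and
\[
r(c)=\begin{cases}
p(c)-\lambda & \text{if }c\in F,\\
p(c)-t & \text{if $c\in D$ and $c$ is open},\\
p(c) & \text{otherwise}.
\end{cases}
\]

\begin{algo}[\textsc{decode}]
Given $\chi$, the color $f$, and the ticket, choose the new color of $v$ as follows.
\begin{itemize}[nosep]
\item If the ticket is a private pair, take its open color.
\item If the ticket is a color $c$, take $c$ with probability $r(c)/m(c)$, and otherwise fall back on $f$.
\item If the ticket is blank, fall back on $f$.
\end{itemize}
Return a uniformly random coloring that has this color at $v$ and agrees with $\chi$ outside $\{v\}\cup U$.
\end{algo}

\begin{lemma}\label{lem:decode}
For every $\chi\sim L$, the routine \textsc{decode} is well defined and its output lies in the new lists. Running \textsc{generate} and then \textsc{decode} on $\chi$ has the same law as block resampling.
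\end{lemma}
\begin{proof}
We first check that $0\le r(c)\le m(c)$. If $c$ is not open, then $r(c)=0$. For open $c$ we use Lemma~\ref{lem:marginal}.
\begin{itemize}[nosep]
\item If $c\in E$, then $0\le r(c)=p(c)\le1/b$.
\item If $c\in D$, then $t\le\theta/k\le p(c)\le1/b$ because $k<2b$, so $0\le r(c)\le1/b-t$.
\item If $c\in F$, then $\theta p(c)\le\lambda\le p(c)$, so $0\le r(c)\le(1-\theta)p(c)\le(1-\theta)/b$.
\end{itemize}
The chosen color is always open, so it has positive probability under $p$, and the last step of \textsc{decode} is possible. This color lies in the new list of $v$. The only other vertices that change are those of $U$, whose lists are $[k]$.

It remains to show that the chosen color has law $p$. A color $c\notin F$ is chosen through its own ticket with probability $r(c)$. If it is the open color of a private pair, it is also chosen through that pair with probability $t$. In either case the total is $p(c)$. The event of falling back is independent of $f$, so a color $c\in F$ is chosen with probability $p(c)-\lambda+\lambda'$, where $\lambda'=\mathbb P[\text{fall back}]/|F|$. Both laws have total mass $1$, so $\lambda'=\lambda$.
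\end{proof}

\section{Analysis of \texorpdfstring{\textsc{SamplerUnit}}{SamplerUnit}}\label{sec:analysis}
\subsection{Drift analysis}
\begin{lemma}\label{lem:drift}
The record fails to be coalescent with probability $\varepsilon\le k^{-\Delta-2}$.
\end{lemma}
\begin{proof}
Let $\gamma=3\Delta/(2b)=1-1/\kappa$. We claim that at any fixed time from the end of sweep $j$ onwards, each list has size $2$ with probability at most $\gamma^{j-1}$. This is trivial for $j=1$. Suppose it holds for $j$. An update after sweep $j$ has $u=0$, so by Lemma~\ref{lem:generate} it produces a list of size $2$ with probability at most
\[
\mathbb E[M]\le\frac{3\,\mathbb E[d]}{2b}\le\frac{3\Delta\gamma^{j-1}}{2b}=\gamma^j.
\]
From the end of sweep $j+1$ onwards, every list comes from such an update. This proves the claim.

By \eqref{eq:R} and $\gamma\le e^{-1/\kappa}$, we have $\gamma^\ell\le\gamma/(3n)$. This is at most $1/n$, and also at most $1/k$, since $\gamma k\le3\Delta\le3n$. A union bound now gives $\varepsilon\le n\gamma^{R-1}=n(\gamma^\ell)^{\Delta+3}\le k^{-\Delta-2}$.
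\end{proof}

\subsection{Putting everything together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the hypotheses of Lemma~\ref{lem:cftp}. Since \textsc{generate} never looks at the coloring, the law of $\Psi_\rho(\chi)$ is unchanged if each step is decoded as soon as it is generated. Every coloring lies in the initial lists. By induction and Lemma~\ref{lem:decode}, the current coloring always lies in the current lists, and, conditionally on all earlier steps, each step performs block resampling. The first fact gives (P2). The second gives (P1), because the sequence of blocks is fixed in advance by the order of the vertices. Lemma~\ref{lem:drift} gives (P3).

For (P4), let $T_0=\Delta(\log\Delta\log k+\log n)$. One call to \textsc{generate} takes expected time $O(T_0)$, as follows. Reading and sorting the at most $2\Delta$ colors in the lists on $W$ identifies $\cP$, $Q$, $D$, and $E$. Rejection sampling from $[k]$ finds $f$ in at most five trials on average. The ticket is determined by one uniform integer in $[2b(\Delta+u)]$. The first $2uk$ values are divided equally among the $k$ colors. Each color of $E$ gets $2\Delta$ further values, each color of $D$ and each private pair gets $\Delta$ further values, and the rest are blank.

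In \textsc{decode}, we enumerate the at most $k^{\Delta+1}$ assignments of colors to $\{v\}\cup U$, test each on $O(\Delta^2)$ edges, and count the proper ones according to their color at $v$. This expresses $r(c)/m(c)$ exactly as a ratio of $O(\Delta\log k)$-bit integers. A second enumeration selects the coloring to return. The expected time is $O(k^{\Delta+1}\Delta^2(\log n+\log k))=O(k^{\Delta+2}T_0)$.

A record has $nR$ steps, so we may take $T_1=O(nRT_0)$ and $T_2=O(k^{\Delta+2}nRT_0)$. By Lemmas~\ref{lem:cftp} and~\ref{lem:drift}, the output is exactly uniform and the expected time is
\[
O(T_1+\varepsilon T_2)=O(nRT_0)=O\bigl(\kappa\,n\Delta^2(\log n)(\log\Delta\log k+\log n)\bigr).\qedhere
\]
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}
Theorem~\ref{thm:main}, like the theorem of \cite{JSS21}, bounds the expected running time. The samplers of \cite{BC20,JSS21,DLYZ26} also decode in polynomial time, which gives their running times exponential tails on the scale of the mean. Ours may take time exponential in $\Delta$, on an event of probability at most $k^{-\Delta-2}$. Is there an equally simple first sweep that can be decoded in polynomial time?

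Ding, Liu, Yin, and Zhou \cite{DLYZ26} show that, for $k<5\Delta/2-1$, no bounding chain for the single-site Glauber dynamics contracts from every configuration of lists. We use larger blocks only in the first sweep. Can using them throughout take CFTP below $5\Delta/2$?

\end{document}
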